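\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\la{\langle}
\def\ra{\rangle}

\title{The Hall effect in periodic Lorentz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A charged particle moves between two reflecting walls through a periodic planar crystal in a weak magnetic field. We give abstract conditions under which its rescaled trajectory converges to an obliquely reflected Brownian motion, the angle being determined by the antisymmetric part of the Green--Kubo matrix. We also derive the stationary density and current of a Hall bar. The conditions are verified for the finite horizon Lorentz gas and for lattices of Coulomb centres, with a field that is constant outside a layer of bounded width along the walls. For an explicit Coulombic crystal in the field $B$ we show that the Hall conductivity is $B/\pi+O(B^2)$, so the Hall voltage is not zero.
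\end{abstract}

\maketitle

\section{Introduction}

One of the basic tasks of non-equilibrium statistical mechanics is to obtain the laws of transport from Newton's equations. This paper concerns the Hall effect \cite{Ha}: when a current runs along a plate in a perpendicular magnetic field, a voltage appears across the plate. For independent particles the density $u$ plays the role of the voltage, and the macroscopic law for the current $j$ is
\begin{equation}\label{eq:law}
j_k=-\sum_i\sigma_{ik}\partial_iu,\qquad \sigma_{ik}=\int_0^\infty\la v^i(0)v^k(t)\ra\,dt,
\end{equation}
where $v$ is the velocity of a particle in equilibrium. The field gives $\sigma$ an antisymmetric part $\sigma_H$. This part cancels from $\operatorname{div}j$. It is therefore invisible in the central limit theorem, and also in the density of a sample whose whole boundary is absorbing. It enters through the condition that no current crosses an insulating wall.

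For stochastic models this is well understood. The boundary condition is the conormal condition of homogenization theory \cite{BLP}, and its consequences are studied in physics under the name of odd diffusion \cite{Ab,HEM}. For random scatterers in a magnetic field there are rigorous results in the whole plane in the low density limit \cite{NSS,LT}.

For a fixed deterministic system less is known. Diffusion was proved for the periodic Lorentz gas in \cite{BS,BSC} and for periodic Coulombic potentials by Knauf \cite{Kn}. Chernov, Eyink, Lebowitz and Sinai \cite{CELS} derived Ohm's law on the torus, with a Gaussian thermostat and allowing a magnetic field. General small forces were treated by Chernov \cite{C1,C2}. Density profiles with absorbing boundaries were obtained in \cite{DN,NT}. The work closest to ours is that of Dolgopyat, Sz\'asz and Varj\'u \cite{DSV}, who proved convergence to reflected Brownian motion in a half plane without magnetic field, where $\sigma$ is symmetric. To our knowledge, the Hall voltage has not been derived for any fixed Hamiltonian system.

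There are two things to prove. The first is that a specular wall produces an oblique boundary condition whose angle is given by the bulk formula \eqref{eq:law}. The second is that $\sigma_H\ne0$. Unlike the diagonal entries of $\sigma$, this number is not a variance and has no evident sign. Antisymmetric Green--Kubo integrals can be shown not to vanish for typical observables \cite{GM}, but here the observable is the velocity and cannot be varied.

We settle the first question under abstract hypotheses (H1)--(H3), in Theorems \ref{thm:ip} and \ref{thm:bar}. The hypotheses are verified in two examples, the finite horizon Lorentz gas and Knauf's Coulombic crystals. Theorem \ref{thm:hall} settles the second question for an explicit Coulombic crystal. For that crystal we thus derive the Hall effect without noise, thermostat or low density limit.

The idea is to cut the velocity into a part supported near the walls and a part supported in the bulk. Liouville measure carries no current at any point, even in a magnetic field. By ergodicity the first part is then close to a coboundary, and it does not contribute to the limit. The second part has a drift on the support of the gradient of the cutoff. This drift is computed from the bulk dynamics alone, and it is the Hall term. No limit theorem for excursions from the wall is needed.

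The results have three restrictions. The crystal is mirror symmetric with respect to the walls. The field is brought down to zero in a microscopic layer along each wall, with an arbitrary smooth profile; this keeps the motion hyperbolic, and we do not treat a field that is constant up to a flat wall. Finally, for hard scatterers we identify the angle of reflection with the Green--Kubo expression, but we do not prove that it is non-zero.

Section \ref{sec:setup} contains the abstract results and Section \ref{sec:ex} the examples. In Section \ref{sec:dual} we deduce the stationary density from the invariance principle. The invariance principle and the formula for the current are proved in Section \ref{sec:proof}. Section \ref{sec:back} collects facts from hyperbolic dynamics, which are applied to the examples in Section \ref{sec:ver}.

\section{Abstract setup}\label{sec:setup}

\subsection{A particle between two walls}

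A {\bf crystal} consists of a $\Z^2$-periodic array of hard scatterers, possibly empty, and a $\Z^2$-periodic potential $V$. Both are assumed symmetric under $(q^1,q^2)\mapsto(q^1,-q^2)$. A particle of fixed energy $E>\sup V$ moves according to
\begin{equation}\label{eq:newton}
\dot q=v,\qquad \dot v=-\nabla V(q)+b(q)Jv,
\end{equation}
where $J$ is the rotation by $+\pi/2$. It is reflected specularly by scatterers and walls. We assume that the flow $\Phi^t$ is defined almost everywhere on the energy surface and that the speed is locally integrable. The flow preserves the Liouville measure $dm=c\,dq\,d\theta$, where $\theta$ is the direction of $v$. We choose $c$ so that a unit cell has mass $1$. The speed depends only on $q$, so
\begin{equation}\label{eq:nocurrent}
\int g(q)\,v\,dm=0
\end{equation}
for every bounded $g$ with bounded support.

Fix $B\in\R$ and a smooth odd function $\beta$ with $\beta=1$ on $[1,\infty)$. We consider the following systems.
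\begin{itemize}
\item The {\bf bulk}: the whole plane, with $b=B$.
\item The {\bf strip} $0\le q^2\le L$ for a large integer $L$, with $b=B\beta(q^2)\beta(L-q^2)$.
\item The two {\bf half planes} $\pm q^2\ge0$, with $b=B\beta(\pm q^2)$.
\end{itemize}
The Green--Kubo matrix of the bulk, defined precisely in \eqref{eq:GK} below, will have the form
\begin{equation}\label{eq:form}
\sigma=\begin{pmatrix}\sigma_1&\sigma_H\\-\sigma_H&\sigma_2\end{pmatrix},\qquad\sigma_1,\sigma_2>0.
\end{equation}
Put $\cS=\R\times[0,1]$, $h=\sigma_H/\sigma_2$ and $\cA=\sigma_1\partial_x^2+\sigma_2\partial_y^2$. Let $\mathcal W$ be the Brownian motion with generator $\cA$. The {\bf obliquely reflected Brownian motion} in $\cS$ is
\[
Z_t=Z_0+\mathcal W_t+(-h,1)(\Lambda^0_t-\Lambda^1_t),
\]
where $\Lambda^0$ and $\Lambda^1$ are the Skorokhod local times that keep the second coordinate in $[0,1]$.

\begin{theorem}\label{thm:ip}
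Suppose that (H1)--(H3) hold. Let $\rho$ be a continuous, compactly supported probability density on $\cS$. Choose the initial condition in the strip according to the probability measure proportional to $\rho(q/L)\,dm$. Then, as $L\to\infty$, the process $q(L^2t)/L$ converges weakly in $C([0,\infty),\cS)$ to $Z$, where $Z_0$ has density $\rho$.
\end{theorem}

In particular the limit does not depend on $\beta$. We now state the hypotheses. Throughout, $C>1$ and $\gamma\in(0,1)$ denote constants independent of $L$.

A {\bf discretization} assigns to each of our systems a measure $\mu$ on its phase space and a function $\tau$, such that the map $T\omega=\Phi^{\tau(\omega)}\omega$ is invertible, preserves $\mu$, and
\begin{equation}\label{eq:susp}
\int\!\!\int_0^{\tau}g\circ\Phi^t\,dt\,d\mu=\int g\,dm\qquad\text{for }g\in L^1(m).
\end{equation}
The collision map of a billiard is an example. The planar curve traced between $\omega$ and $T\omega$ is called a {\bf step}. We require that $C^{-1}\le\tau\le C$ and that steps have length at most $C$. We also require locality: if an integer translation identifies one system with another (or with itself) in the $C$-neighbourhood of a cell, then it identifies $\mu$ and $\tau$ over that cell.

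Write $q_n=q\circ T^n$ and
\[
\kappa=q_1-q_0,\qquad\Gamma^{ij}=\int_0^\tau(q^i(t)-q^i(0))\,dq^j(t).
\]
We call $\kappa^i$ and $\Gamma^{ij}$ {\bf observables of order} $0$, and $\kappa^i\cdot(\kappa^j\circ T^k)$ observables of order $k\ge1$. Let $\Omega_0$ be the bulk phase space modulo $\Z^2$. Let $\la\cdot\ra$ be the average over $\Omega_0$ with respect to normalized $\mu$, and put $\bar\tau=\la\tau\ra=1/\mu(\Omega_0)$. By \eqref{eq:nocurrent} and \eqref{eq:susp}, $\la\kappa\ra=0$. The integral in \eqref{eq:law}, summed step by step, is
\begin{equation}\label{eq:GK}
\sigma_{ij}=\frac1{\bar\tau}\Big(\la\Gamma^{ij}\ra+\sum_{k\ge1}\la\kappa^i\cdot(\kappa^j\circ T^k)\ra\Big).
\end{equation}

\begin{enumerate}
\item[(H1)] {\bf Bulk transport.} {\it There is a discretization such that $T$ is ergodic on $\Omega_0$, the $k$th term of the series \eqref{eq:GK} is $O(\gamma^k)$, and $\sigma$ has the form \eqref{eq:form}.}

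\item[(H2)] {\bf Loss of memory.} {\it The measure $\mu$ of the strip is a mixture $\int\nu_\alpha\,d\lambda(\alpha)$ of probability measures $\nu_\alpha$, carried by sets $W_\alpha$, with two properties.

(a) If $\omega,\omega'\in W_\alpha$ and $n\ge0$, then the points $q_{-n}(\omega)$ and $q_{-n}(\omega')$ are $C\gamma^n$-close. So are, in the Hausdorff metric, the steps that end at these points.

(b) If $\psi$ is an observable of order $k$, and $Q$ is a cell at distance at least $C(n+k+1)$ from the walls, then
\[
\int_{q(W_\alpha)\cap Q\ne\emptyset}\big|\nu_\alpha(\psi\circ T^n)-\la\psi\ra\big|\,d\lambda(\alpha)\le C^{k+1}\gamma^n.
\]}

\item[(H3)] {\bf Ergodicity at a wall.} {\it For each half plane, taken modulo horizontal integer translations, every bounded flow invariant function is almost everywhere constant.}
\end{enumerate}

\subsection{The Hall bar}

Fix $A>0$ and consider the bar $[0,AL]\times[0,L]$. Independent particles enter through its left end according to a Poisson process whose intensity is the flux of $m$. They are absorbed when they reach either end. If the source has been running forever, then the particles form a Poisson process with intensity $f_L\,dm$. Here $f_L(\omega)=1$ if the backward orbit of $\omega$ first leaves the bar through the left end, and $f_L(\omega)=0$ otherwise. The {\bf current} $I_L$ is the mean number of particles absorbed at the right end per unit time. Other reservoir densities are obtained by linearity.

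The law \eqref{eq:law} predicts the following problem in $[0,A]\times[0,1]$:
\begin{equation}\label{eq:pde}
\cA u=0,\quad u|_{x=0}=1,\quad u|_{x=A}=0,\quad (\sigma_Hu_x+\sigma_2u_y)|_{y=0,1}=0.
\end{equation}
It has a unique continuous solution that is smooth away from the corners (Lemma \ref{lem:pde}).

\begin{theorem}\label{thm:bar}
Suppose that (H1)--(H3) hold. For every continuous function $\rho$ on $[0,A]\times[0,1]$ and every $x\in(0,A)$,
\begin{align}
\lim_{L\to\infty}L^{-2}\int\rho(q/L)f_L\,dm&=\iint\rho u,\label{eq:dens}\\
\lim_{L\to\infty}I_L&=\int_0^1(-\sigma_1u_x+\sigma_Hu_y)(x,y)\,dy.\label{eq:curr}
\end{align}
If $\sigma_H\ne0$, then the Hall voltage $u(x,1)-u(x,0)$ is non-zero and has the sign of $\sigma_H$.
\end{theorem}

Since the state is Poisson, \eqref{eq:dens} also gives convergence in probability of the empirical density.

\section{Basic examples}\label{sec:ex}

\subsection{Lorentz gas}

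Let $V=0$ and $E=1/2$. The scatterers are disjoint compact convex sets with $C^3$ boundaries of positive curvature. We assume finite horizon: every sufficiently long line segment meets the interior of a scatterer.

\begin{theorem}\label{thm:bil}
For every such crystal and every $\beta$, (H1)--(H3) hold if $|B|$ is small enough.
\end{theorem}

\subsection{Coulombic crystals}

Now there are no hard scatterers, and $V$ has an attractive Coulomb singularity at the centre of each cell. We identify $\R^2$ with $\mathbb C$ and write $2(E-V)=e^G$. The crystal is called {\bf Coulombic} if
\begin{itemize}
\item near each centre $c\in(\frac12,\frac12)+\Z^2$, the function $G+\log|q-c|$ is smooth in the variable $\sqrt{q-c}$, and
\item away from the centres, $G$ is smooth and $\Delta G>0$.
\end{itemize}
Lattices of attractive Yukawa potentials at high energy are examples, cf.\ \cite{Kn}.

\begin{theorem}\label{thm:cou}
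For every Coulombic crystal and every $\beta$, (H1)--(H3) hold if $|B|$ is small enough.
\end{theorem}

Let $\vartheta_1(\cdot\,|\,i)$ be the odd Jacobi theta function of the square lattice and put
\begin{equation}\label{eq:theta}
E=0,\qquad V(q)=-\frac{\exp(\pi(\operatorname{Im}z)^2)}{2\,|\vartheta_1(\pi z\,|\,i)|},\qquad z=q-\frac{1+i}2.
\end{equation}
Then $G=\pi(\operatorname{Im}z)^2-\log|\vartheta_1(\pi z\,|\,i)|$ is a Green function of the square torus. It is periodic and symmetric, $G+\log|z|$ is smooth near $z=0$, and $\Delta G=2\pi$ away from the centres. So this crystal is Coulombic.

\begin{theorem}\label{thm:hall}
For the crystal \eqref{eq:theta}, $\sigma_H=B/\pi+O(B^2)$ as $B\to0$. Consequently, for all small $B\ne0$, the reflection in Theorem \ref{thm:ip} is not normal and the Hall voltage in Theorem \ref{thm:bar} is not zero.
\end{theorem}

\section{Duality}\label{sec:dual}

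\begin{lemma}\label{lem:pde}
Problem \eqref{eq:pde} has a unique continuous solution that is smooth away from the corners. In the open rectangle, $u_y$ has the sign of $\sigma_H$, and $u(x,1-y)$ is the probability that $Z$, started from $(x,y)$, reaches $\{x=0\}$ before $\{x=A\}$. Almost surely $Z$ does not exit through a corner.
\end{lemma}

\begin{proof}
The construction is the classical one by conformal mapping \cite{Wi}. Multiply $x$ by $\sqrt{\sigma_2/\sigma_1}$. Then $\cA$ becomes a multiple of the Laplacian, and the condition on the walls becomes $u_y=-\tan\Theta\cdot u_x$, where
\[
\Theta=\arctan\big(\sigma_H/\sqrt{\sigma_1\sigma_2}\big).
\]
Let $g$ be a holomorphic function in the rectangle whose imaginary part is $\Theta$ times the harmonic measure of the horizontal sides. It extends analytically across the open sides, and $|e^{g(z)}|\le C|z-z_0|^{-2|\Theta|/\pi}$ near a corner $z_0$. Define a harmonic function $u$ by $u_x-iu_y=-ce^g$ with $c>0$. Since $2|\Theta|/\pi<1$, it is continuous on the closed rectangle. It satisfies the condition on the walls and is constant on each vertical side. Moreover $u_x<0$, and $u_y$ has the sign of $\Theta$. Choosing $c$ and the additive constant gives a solution of \eqref{eq:pde}.

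If $z_0$ lies on a wall, then $\operatorname{Re}(e^{-i\Theta}\log(z-z_0))$ is harmonic, and its derivative in the direction of reflection vanishes along that wall. Evaluated at $Z$ near $z_0$, it is a local martingale bounded above. As it tends to $-\infty$ at $z_0$, the process does not hit $z_0$.

In the original coordinates, $x+hy$ evaluated at $Z$ is a Brownian motion, so the exit time is finite. For any solution $u$, the function $u(x,1-y)$ has zero derivative along $(-h,1)$ on the walls. It\^o's formula gives the stated representation, and hence uniqueness.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dens} assuming Theorem \ref{thm:ip}]
We turn the density into an exit probability by reversing time, as in \cite{LS} and \cite[Section 4]{NT}. In a magnetic field, time reversal has to be combined with a reflection. The involution
\[
\mathcal I(q^1,q^2,v^1,v^2)=(q^1,L-q^2,-v^1,v^2)
\]
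preserves $m$ and $q^1$. By the symmetry of the crystal and of $b$, it satisfies $\mathcal I\Phi^t=\Phi^{-t}\mathcal I$. Thus $f_L\circ\mathcal I$ is the indicator that the forward orbit leaves through the left end.

By Lemma \ref{lem:pde}, $Z$ exits at an interior point of a vertical side, and so it crosses that side immediately. The exit side is therefore an almost surely continuous functional of the path. Theorem \ref{thm:ip} and Lemma \ref{lem:pde} give \eqref{eq:dens} for probability densities $\rho$ supported in the open rectangle. The general case follows by linearity, since $0\le f_L\le1$.
\end{proof}

The same proof applies if the two ends of the bar are moved by $O(1)$. The last assertion of Theorem \ref{thm:bar} is contained in Lemma \ref{lem:pde}. We prove \eqref{eq:curr} in Section \ref{sec:current}.

\section{Proof of Theorem \ref{thm:ip}}\label{sec:proof}

As in \cite{CD,DSV}, the limit is identified by a martingale problem. Let $\cD$ be the algebra of smooth functions $\varphi$ on $\cS$ that have compactly supported gradient and satisfy
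\begin{equation}\label{eq:bc}
\sigma_{21}\varphi_x+\sigma_{22}\varphi_y=0\qquad\text{for }y=0,1.
\end{equation}
Constants may depend on $\varphi$. We write $d(q)$ for the distance from $q$ to the walls, and $\ell=\lfloor\sqrt L\rfloor$.

\subsection{The past}

To a phase point $\omega$ attach four numbers: the two coordinates of $q(\omega)$, and the minimum and maximum of $q^1$ on the step that ends at $\omega$. Add $U\in[0,1)$ to each of them and let $O(\omega)\in\Z^4$ consist of the integer parts. Let $\cF_n$ be the $\sigma$-algebra generated by $O\circ T^k$, $k\le n$.

Call $\omega$ and $\omega'$ {\it separated} if $O(T^{-k}\omega)\ne O(T^{-k}\omega')$ for some $k\ge\ell$. By (H2)(a), two points of the same $W_\alpha$ are separated only for a set of $U$ of measure at most $C\gamma^\ell$. The sets $q(W_\alpha)$ have bounded diameter, so those that meet a given cell have bounded $\lambda$-measure. By Fubini's theorem we can fix $U=U_L$ so that
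\begin{equation}\label{eq:sep}
\int_{q(W_\alpha)\cap\{|q^1|\le L^2\}\ne\emptyset}(\nu_\alpha\otimes\nu_\alpha)(\text{separated pairs})\,d\lambda\le CL^3\gamma^\ell.
\end{equation}
For $Y\in L^1(\mu)$ define the seminorm
\[
\|Y\|_*=\sup\Big\{\Big|\int FY\,d\mu\Big|:\ F\text{ is $\cF_0$-measurable},\ |F|\le1\Big\}\le\|Y\|_{L^1(\mu)}.
\]
For a vector field $a$ on the strip put
\[
Y_a=\int_0^\tau a(q(t))\cdot dq(t)-\bar\tau\sum_{i,j}\sigma_{ij}\partial_ia_j(q).
\]

\subsection{Away from the walls}

\begin{lemma}\label{lem:bulk}
Let $r\le L$ be sufficiently large. Suppose that $a$ is supported in $\{|q^1|\le CL,\ r\le d\le8r\}$ and that $|D^ka|\le Cr^{-k}$ for $k=0,1,2$. Then
\[
\|Y_a\circ T^{2\ell}\|_*\le CLr^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor r^{1/10}\rfloor$, so that $N^2\le\ell$. The $CN^2$-neighbourhood of the support of $a$ meets $O(rL)$ cells, all at distance at least $r/2$ from the walls.

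Let $g$ be a component of $a$ or of $Da$. Let $\psi$ be an observable of order $k$, and let $n,p,k\le N^2$. We claim that for $\cF_{-\ell}$-measurable $F$ with $|F|\le1$,
\begin{equation}\label{eq:decor}
\Big|\int F\,g(q_{-p})\,(\psi\circ T^n-\la\psi\ra)\,d\mu\Big|\le CrL(C^k\gamma^n+\gamma^p)+CL^3\gamma^\ell.
\end{equation}
Indeed, decompose $\mu$ as in (H2), and on each $W_\alpha$ replace $Fg(q_{-p})$ by its $\nu_\alpha$-average. For a pair that is not separated, the values of $Fg(q_{-p})$ differ by at most $C\gamma^p$. By \eqref{eq:sep}, the replacement costs at most $CrL\gamma^p+CL^3\gamma^\ell$. What remains is bounded by (H2)(b).

Now expand $a(q(t))$ to first order at $q_{-2N}$, using
\[
q(t)-q_{-2N}=q(t)-q_0+\sum_{k=1}^{2N}\kappa\circ T^{-k},
\]
and then move the argument of every first derivative to $q_{-2N^2}$. This gives
\begin{align*}
Y_a={}&a(q_{-2N})\cdot\kappa\\
&+\sum_{i,j}\partial_ia_j(q_{-2N^2})\Big(\Gamma^{ij}+\sum_{k=1}^{2N}(\kappa^i\circ T^{-k})\kappa^j-\bar\tau\sigma_{ij}\Big)+O(N^3r^{-2}).
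\end{align*}
The remainder is supported over $O(rL)$ cells, so its $L^1$ norm is $O(Lr^{-7/10})$.

Compose with $T^{2\ell}$, multiply by an $\cF_0$-measurable $F$ with $|F|\le1$, and integrate. By invariance of $\mu$, the first term equals
\[
\int(F\circ T^{N-2\ell})\;a(q_{-N})\cdot(\kappa\circ T^N)\,d\mu.
\]
Since $\la\kappa\ra=0$, \eqref{eq:decor} applies with $n=p=N$. In the second term, (H1) allows us to replace $\bar\tau\sigma_{ij}$ by the sum of the averages of the other summands, with error $O(\gamma^N)$. After composing with $T^{N^2-2\ell}$, we apply \eqref{eq:decor} to the summand of order $k$, with $p=N^2$ and $n=N^2-k$. The two terms together are at most
\[
CrL\big(\gamma^N+NC^{2N}\gamma^{N^2-2N}\big)+CNL^3\gamma^\ell\le CLr^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Near the walls}

Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\zeta_r(q)=\zeta(d(q)/r),\qquad\psi_K=\int_0^\tau\zeta_K(q(t))\,dq(t)\in\R^2.
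\]
The next lemma uses the density of coboundaries for ergodic maps of infinite measure spaces, a standard device in limit theorems (see e.g.\ \cite{Zw}).

\begin{lemma}\label{lem:wall}
Consider a half plane modulo horizontal integer translations. For all $K,\eps>0$ there is a bounded $\R^2$-valued function $\chi$ with bounded support such that $\|\psi_K-\chi\circ T+\chi\|_{L^1(\mu)}<\eps$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to show that $\int f\psi_K\,d\mu=0$ for every bounded $T$-invariant $f$. Define a signed measure $m_f$ by
\[
m_f(g)=\int f\int_0^\tau g\circ\Phi^t\,dt\,d\mu.
\]
It is flow invariant because $f\mu$ is $T$-invariant. By \eqref{eq:susp} it has a bounded density with respect to $m$. By (H3) this density is constant. Thus $\int f\psi_K\,d\mu=m_f(\zeta_Kv)=0$ by \eqref{eq:nocurrent}.
\end{proof}

The following proposition is the main estimate.

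\begin{proposition}\label{prop:main}
For $\varphi\in\cD$ let
\[
Y=\varphi(q_1/L)-\varphi(q_0/L)-\bar\tau L^{-2}(\cA\varphi)(q_0/L).
\]
There are functions $w_L$, vanishing when $q$ is farther than $C\ell$ from $L\operatorname{supp}\nabla\varphi$, such that
\[
\sup|w_L|\to0\qquad\text{and}\qquad\|Y-w_L\circ T+w_L\|_*\to0.
\]
\end{proposition}

\begin{proof}
Let $e(q)=(\nabla\varphi)(q/L)$. Then $Y=L^{-1}Y_e$, because the antisymmetric part of $\sigma$ cancels against the Hessian of $\varphi$. Fix a large $K$ and a small $\eps$, and write $Y=Y'+Y''$ with
\[
Y'=L^{-1}Y_{(1-\zeta_K)e},\qquad Y''=L^{-1}Y_{\zeta_Ke}.
\]

{\bf Step 1: the term $Y'$.} Let $r_k=2^kK$, and let $p$ be the largest integer with $r_p\le L/8$. Then
\[
(1-\zeta_K)e=\sum_{k=0}^{p-1}(\zeta_{r_{k+1}}-\zeta_{r_k})e+(1-\zeta_{r_p})e.
\]
Lemma \ref{lem:bulk} applies to these pieces with $r=r_0,\dots,r_p$. Hence $\|Y'\circ T^{2\ell}\|_*\le CK^{-1/2}$. With $w'=-\sum_{n=0}^{2\ell-1}Y'\circ T^n$ we have
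\[
Y'-w'\circ T+w'=Y'\circ T^{2\ell},\qquad\sup|w'|\le C\ell/L.
\]

{\bf Step 2: the term $Y''$.} By \eqref{eq:bc}, $\sigma_{21}e_1+\sigma_{22}e_2=O(K/L)$ on the support of $\zeta_K$. Therefore
\[
\sum_{i,j}\sigma_{ij}\partial_i(\zeta_Ke_j)=(\partial_2\zeta_K)(\sigma_{21}e_1+\sigma_{22}e_2)+O(1/L)=O(1/L).
\]
This is where the boundary condition is used. It follows that $LY''=e\cdot\psi_K+O(1/L)$, with an error supported on a set of measure $O(KL)$.

Take $\chi$ from Lemma \ref{lem:wall} at each of the two walls. For large $L$ it defines a function on the strip. Put $w''=L^{-1}e\cdot\chi$. Since $e$ changes by $O(1/L)$ in one step and is supported in $O(L)$ columns of cells,
\[
\|Y''-w''\circ T+w''\|_{L^1(\mu)}\le C\eps+C_{K,\eps}/L,\qquad\sup|w''|\le C_{K,\eps}/L.
\]
Set $w_L=w'+w''$, and let $K\to\infty$ and $\eps\to0$ slowly enough with $L$.
\end{proof}

\subsection{The martingale problem}

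Let $z_n=\lfloor q_n+(U,U)\rfloor/L$. This process is adapted to $(\cF_n)$ and takes values in $\cS$. We first use the probability measure $\mathbb P$ proportional to $\rho(z_0)\,d\mu$. Its density is $\cF_0$-measurable and is at most $CL^{-2}$.

Fix $t$ and $\varphi\in\cD$. Let $S\le S'\le tL^2$ be stopping times, and let $\Xi$ be $\cF_S$-measurable with $|\Xi|\le1$. We claim that, uniformly in $S$, $S'$ and $\Xi$,
\begin{equation}\label{eq:mart}
\mathbb E\Big[\Xi\Big(\varphi(z_{S'})-\varphi(z_S)-\frac{\bar\tau}{L^2}\sum_{S\le n<S'}\cA\varphi(z_n)\Big)\Big]\to0.
\end{equation}
The expression in round brackets is $\sum_{S\le n<S'}Y\circ T^n+O(1/L)$. The coboundary in Proposition \ref{prop:main} contributes at most $2\sup|w_L|$. The function $\Xi1_{S\le n<S'}$ is $\cF_n$-measurable. So by invariance of $\mu$, each of the at most $tL^2$ remaining terms contributes at most $CL^{-2}\|Y-w_L\circ T+w_L\|_*$. This proves \eqref{eq:mart}.

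{\bf Tightness.} Let $\varphi_R=1-\zeta(|x+hy|/R)\in\cD$, where we may assume $0\le\zeta\le1$. Apply \eqref{eq:mart} with $S=0$ and stop when $\varphi_R=1$. For large $R$ this shows that $|x+hy|$ exceeds $2R$ before step $tL^2$ with probability at most $CtR^{-2}+o(1)$. Next, apply \eqref{eq:mart} to $\varphi^2$ with $\Xi=1$, and to $\varphi$ with $\Xi$ proportional to $\varphi(z_S)$. If $S'-S\le\delta L^2$, we get
\[
\mathbb E\big(\varphi(z_{S'})-\varphi(z_S)\big)^2\le C\delta+o(1).
\]
The algebra $\cD$ separates points, since it contains $g(x+hy)$ and $g(x+hy)\cos\pi y$ for $g\in C_c^\infty(\R)$. By Aldous' criterion \cite{Al} and \cite[Theorem 3.9.1]{EK}, the processes $t\mapsto z_{\lfloor tL^2/\bar\tau\rfloor}$ are tight. Their jumps are $O(1/L)$, so every limit is continuous. By \eqref{eq:mart}, every limit solves the martingale problem for $(\cA,\cD)$, with initial density $\rho$.

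{\bf Uniqueness.} By It\^o's formula, $Z$ solves the same problem. Using the cutoffs $1-\varphi_R$, we extend the martingale property of any solution to the functions
\[
\varphi=e^{ik(x+hy)}g(y),\qquad k\in\R,\quad g\in C^\infty[0,1],\quad g'(0)=g'(1)=0.
\]
For $s>0$, the operator $s-\cA$ acts on $g$ as a second order ordinary differential operator with Neumann conditions. It is injective: if $(s-\cA)\varphi=0$, then $e^{-st}\varphi(Z_t)$ is a bounded martingale tending to $0$, whatever the starting point. By the Fredholm alternative it maps onto $C^\infty[0,1]$. For any solution $\tilde Z$ we have
\[
\mathbb E\int_0^\infty e^{-st}(s-\cA)\varphi(\tilde Z_t)\,dt=\mathbb E\varphi(\tilde Z_0).
\]
These identities determine the one-dimensional distributions of $\tilde Z$ from its initial law. By \cite[Theorem 4.4.2]{EK} the solution is unique, so the limit is $Z$.

{\bf Return to the flow.} Let $D_N=N^{-1}\sum_{k=0}^{N-1}(\tau\circ T^k-\bar\tau)$. The integral of $|D_N|$ over one column of cells of the strip is at most $C(L\la|D_N|\ra+N)$, and $\la|D_N|\ra\to0$ by (H1). Modulo horizontal translations, $\mathbb P\le C\mu/L$. Hence
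\[
L^{-2}\,\mathbb E\max_{n\le tL^2}\Big|\sum_{k<n}(\tau\circ T^k-\bar\tau)\Big|\le C_t\big(\la|D_N|\ra+N/L\big).
\]
So the left side tends to $0$, and $q(L^2t)/L$ converges to $Z$ under $\mathbb P$.

Finally, let $g_L$ be uniformly bounded functions that vanish for $|q^1|>CL$ and whose oscillation along a step is uniformly $o(1)$. For fixed $N$, \eqref{eq:susp} and invariance of $\mu$ give $\int g_L\,dm=\int g_L(\bar\tau+D_N)\,d\mu+o(L^2)$. Therefore
\begin{equation}\label{eq:mmu}
\int g_L\,dm=\bar\tau\int g_L\,d\mu+o(L^2).
\end{equation}
Take for $g_L$ the product of $\rho(q/L)$ and a bounded Lipschitz functional of the rescaled path on a bounded time interval. Then \eqref{eq:mmu} allows us to replace $\mathbb P$ by the initial law of Theorem \ref{thm:ip}, which is now proved. \qed

\subsection{The current}\label{sec:current}

We complete the proof of Theorem \ref{thm:bar}. Let $I(a,a')$ be the current in the bar $a\le q^1\le a'$. It is the flux of the orbits that cross the bar from left to right. Every crossing of a bar contains a crossing of each bar inside it, so $I$ decreases when $[a,a']$ is enlarged. Hence it suffices to prove \eqref{eq:curr} for bars with
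\[
a=O(1),\qquad a'=AL+O(1),\qquad a,a'\in\Z-U.
\]
Let $f$ be the stationary density of such a bar, extended by $0$. By the definition of $O$, it is $\cF_0$-measurable up to a null set.

Choose a smooth $g(x)$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[A,\infty)$. The function
\[
\varphi=g(x)+hg'(x)\,\frac{\sin2\pi y}{2\pi}
\]
belongs to $\cD$. Along an orbit that enters on the left, $\varphi(q/L)$ increases in total by $1$ if the orbit exits on the right, and by $0$ otherwise. Also, $f$ is constant along steps that stay away from the ends. Integrating over the entering orbits and using \eqref{eq:susp}, we find
\[
I(a,a')=\int f\,\frac d{dt}\varphi(q/L)\,dm=\frac{\bar\tau}{L^2}\int f\,(\cA\varphi)(q/L)\,d\mu+\int fY\,d\mu.
\]
We have $\int f(w_L\circ T-w_L)\,d\mu=0$, because $f\circ T^{-1}=f$ on the support of $w_L$. So the last term tends to $0$ by Proposition \ref{prop:main}. By \eqref{eq:mmu} and \eqref{eq:dens}, the first term tends to $\iint u\,\cA\varphi$. Integration by parts and \eqref{eq:bc} give
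\[
\iint u\sum_{i,k}\sigma_{ik}\partial_i\partial_k\varphi=\iint j\cdot\nabla\varphi,
\]
with $j$ as in \eqref{eq:law}. By \eqref{eq:pde}, $j$ is divergence free and tangent to the walls. The last integral is therefore the flux of $j$ through any cross section, which is the right side of \eqref{eq:curr}. \qed

\section{Background on hyperbolic dynamics}\label{sec:back}

By repeated reflection in the walls, the strip and the half planes become factors of systems in the whole plane. We call these the {\bf unfolded} systems. They have the original crystal, and their field is odd with respect to each wall. Since $\beta$ is smooth and odd, this field is smooth. Each of its derivatives is $O(|B|)$, uniformly in $L$.

\subsection{Billiards with small forces}

For the Lorentz gas we let $T$ be the map from one collision with a scatterer to the next, and $\tau$ the flight time. The measure $\mu$ is the usual cosine measure, which is invariant in any magnetic field. We use the terminology of \cite{CM}. For small $|B|$ the following facts hold, by \cite{C1,C2}; see also \cite[Chapters 5 and 7]{CM}.

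\begin{enumerate}
\item[(B1)] Almost every point lies on a homogeneous unstable manifold $W$. The map $T^{-n}$ contracts $W$ at a uniform exponential rate, and the conditional measure of $\mu$ makes $W$ a standard pair. In each cell, the points with $|W|<\eps$ have measure at most $C\eps$.
\item[(B2)] There is $\delta_0>0$, independent of $B$, such that every unstable curve has a subcurve which some $T^n$ maps smoothly onto an unstable curve of length $\delta_0$.
\item[(B3)] For each $\delta>0$ there is $\eps>0$ with the following property. Suppose two unstable curves have length at least $\delta$, lie at distance at least $\delta$ from grazing collisions, and are $\eps$-close. Then stable manifolds join a subset of positive length of one curve to the other, and the holonomy is absolutely continuous.
\item[(B4)] The bulk map on $\Omega_0$ is mixing. For a standard pair $(W,\nu)$ and a dynamically H\"older function $\psi$, uniformly in $B$,
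\[
|\nu(\psi\circ T^n)-\la\psi\ra|\le C\|\psi\|\,\gamma^{\,n-C|\log|W||}.
\]
\end{enumerate}

The cited papers work on a torus, whereas we use (B1)--(B3) for the unfolded systems. These three facts use neither compactness nor mixing. They are obtained by iterating one-step estimates for $T$ and $T^{-1}$, namely the cone, expansion, curvature and distortion bounds and the one-step growth estimate. Every free flight of an unfolded system is a translate of a free flight in the unfolded strip of one fixed large width. That system is doubly periodic, so it is covered by \cite{C1,C2}. Thus the one-step estimates, and with them (B1)--(B3), hold with constants independent of $L$.

We also need a consequence of mixing at zero field; see \cite[Theorem 3.13]{BSC} and \cite[Lemma 7.87]{CM}.
\begin{enumerate}
\item[(B5)] For $B=0$, on any finite cover of the torus, every unstable curve has a subcurve that some $T^n$ maps smoothly onto a curve crossing a prescribed local stable manifold.
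\end{enumerate}

\subsection{Coulombic crystals and Anosov flows}\label{sec:anosov}

We follow Knauf \cite{Kn}. The Jacobi metric $e^G|dq|^2$ is smooth in the coordinate $\sqrt{q-c}$ near a centre $c$. Its unit tangent bundle is a smooth manifold, the regularized energy surface. The quotient $\Omega_0$ is finitely covered by the unit tangent bundle of a closed surface, namely a double cover of $\R^2/2\Z^2$ branched at the four centres. The curvature
\begin{equation}\label{eq:curv}
\cK=-\tfrac12e^{-G}\Delta G
\end{equation}
is negative except possibly at the branch points. Hence the geodesic vector field $X$ is Anosov \cite{Eb}. In Jacobi arclength, $ds=e^Gdt$, the motion \eqref{eq:newton} is generated by the smooth vector field
\[
X+be^{-G}\partial_\theta,
\]
which preserves the smooth volume $d\mu=e^Gdm$. We let $T$ be its time one map, so $\tau=\int_0^1e^{-G}ds$. This is a discretization. The function $\xi=Xq=dq/ds$ is smooth, $|\xi|^2=e^{-G}$, and \eqref{eq:GK} becomes
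\begin{equation}\label{eq:GKs}
\sigma_{ij}=\int_0^\infty\!\!\int_{\Omega_0}\xi^i(0)\,\xi^j(s)\,d\mu\,ds.
\end{equation}
For small $|B|$ we have the following facts.

\begin{enumerate}
\item[(A1)] The unfolded flows are uniformly small smooth perturbations of the lift of $X$. So they preserve the same cone fields and are hyperbolic with constants independent of $L$. Their stable and unstable foliations are absolutely continuous. Strong unstable leaves have bounded curvature, and the conditional densities of $\mu$ on them have uniformly Lipschitz logarithms.

\item[(A2)] Every smooth $\mu$-preserving vector field on $\Omega_0$ near $X$ generates a flow that mixes H\"older functions exponentially. Indeed, $\Omega_0$ is not a torus bundle, as its fundamental group is not solvable. So the flow is topologically mixing \cite{Pl}, and smooth topologically mixing Anosov flows in dimension three mix exponentially \cite{TZ}.

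\item[(A3)] Let $\nu$ have a Lipschitz density on a curve of length $2$ and bounded curvature, uniformly transverse to the weak stable bundle of the bulk flow. Then, for the bulk map, $|\nu(\psi\circ T^n)-\la\psi\ra|\le C\|\psi\|_{C^1}\gamma^n$. This follows from (A2) by the usual thickening. Taper $\nu$ at its ends and spread it along weak stable leaves, both on scale $\delta$. The integral changes by $O(\delta\|\psi\|_{C^1})$, and the new measure has a density of H\"older norm $O(\delta^{-C})$. One then takes $\delta$ exponentially small in $n$, at a small rate.

\item[(A4)] Let $X_p$ be a smooth family of smooth $\mu$-preserving vector fields near $X$, with a finite dimensional parameter $p$. Let $f_p,g_p$ be smooth families of smooth functions with mean zero. Then $\int_0^\infty\!\int f_p\cdot(g_p\circ e^{sX_p})\,d\mu\,ds$ is a $C^1$ function of $p$. This is the perturbation theory of the resolvent in \cite[Section 3]{GB}; see also \cite{BL}. On a small circle around the simple resonance $0$, the resolvents are uniformly bounded on a scale of anisotropic spaces and are differentiable in $p$. The residue at $0$ vanishes on functions with mean zero, so the integral is given by Cauchy's formula on that circle.
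\end{enumerate}

\subsection{The Hopf argument}

By the {\bf cylinder} we mean an unfolded half plane modulo horizontal integer translations. Its ergodicity implies (H3). The next lemma is Hopf's argument in infinite measure, as used for billiards in \cite{Le}.

\begin{lemma}\label{lem:hopf}
In both examples, every bounded $T$-invariant function on the cylinder agrees almost everywhere with an invariant function that is constant on stable manifolds. The same holds for unstable manifolds.
\end{lemma}

\begin{proof}
First, $T$ is conservative. If $M$ is a wandering set and $M'$ is bounded, then $\sum_n\mu(M\cap T^{-n}M')\le\mu(M')<\infty$. So $|q^2_n|\to\infty$ almost everywhere on $M$. If $\mu(M)>0$, it follows that $q^2_n\to\infty$ or $q^2_n\to-\infty$ on a set of bulk orbits of positive measure. This contradicts Atkinson's theorem \cite{At}, by which the Birkhoff sums of an integrable function with mean zero, over an ergodic probability preserving map, are recurrent.

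Let $g=e^{-|q^2|}$, and let $\psi$ be continuous with compact support. By the ratio ergodic theorem, the ratios of the Birkhoff sums of $\psi$ and of $g$ converge almost everywhere. In both directions of time the limit is the conditional expectation of $\psi/g$ on the invariant $\sigma$-algebra, with respect to $g\mu$. The sums of $g$ diverge, so the forward limit is constant on stable manifolds and the backward limit on unstable manifolds. These conditional expectations are dense among the invariant functions in $L^1(g\mu)$.
\end{proof}

\section{Proof of Theorems \ref{thm:bil}, \ref{thm:cou} and \ref{thm:hall}}\label{sec:ver}

In both examples, once the series \eqref{eq:GK} converges exponentially, we have
\begin{equation}\label{eq:cov}
\bar\tau(\sigma_{ij}+\sigma_{ji})=\lim_{n\to\infty}n^{-1}\la(q_n^i-q_0^i)(q_n^j-q_0^j)\ra.
\end{equation}
The involution $\mathcal I$ of Section \ref{sec:dual} also acts on the bulk, where it preserves $\mu$ and conjugates $T$ to $T^{-1}$. It maps an orbit segment with displacement $(x,y)$ to one with displacement $(-x,y)$. Hence $\sigma_{21}=-\sigma_{12}$. To obtain \eqref{eq:form} it remains to check that $\sigma_1,\sigma_2>0$.

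\subsection{Proof of Theorem \ref{thm:bil}}

{\bf (H1).} The function $\kappa$ is dynamically H\"older. By (B4) and the resulting bound on correlations \cite{C2}, the series \eqref{eq:GK} converges exponentially, uniformly in $B$. Each term is continuous at $B=0$ by dominated convergence. At $B=0$ the matrix \eqref{eq:cov} is positive definite \cite{BSC}, so it is positive definite for small $|B|$.

{\bf (H2).} Take for $W_\alpha$ the homogeneous unstable manifolds, folded back to the strip, and for $\nu_\alpha$ the conditional measures. Part (a) follows from (B1). An observable of order $k$ has dynamical H\"older norm at most $C^{k+1}$. In (b), the orbits involved stay in the region where the strip agrees with the bulk. Take $c>0$ small. By (B1), the manifolds shorter than $e^{-cn}$ contribute at most $Ce^{-cn}$. To the others we apply (B4).

{\bf (H3).} Let $f$ be a bounded invariant function on the cylinder, chosen constant on stable manifolds. Call an unstable curve {\it good} if $f$ is almost everywhere constant on it. By Lemma \ref{lem:hopf} and (B1), almost every unstable manifold is good. Smooth images of good curves are good, with the same value. We must show that all good curves have the same value.

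At $B=0$, a shortest segment between two scatterers is a hyperbolic orbit of period two. Let $P_k$, $k\in\Z$, be the vertical translates of one of its points. For small $|B|$, each $P_k$ continues to a hyperbolic periodic point. Its local manifolds $W^s_k$ and $W^u_k$ are $C^1$-close to those at $B=0$, uniformly in $k$. Say that an unstable curve {\it reaches} $k$ if some $T^n$ maps a subcurve smoothly onto a curve crossing $W^s_k$. By the inclination lemma, its images then contain curves converging to $W^u_k$. This has two consequences. By (B3), all good curves that reach $k$ have the same value. And a curve that reaches $k$ also reaches every integer reached by $W^u_k$.

Let $B=0$. By (B5), every unstable curve reaches some integer. By (B5) on the $j$-fold vertical cover, $W^u_0$ reaches an integer congruent to $1$ modulo $j$, for every $j\ge2$. So $W^u_0$ reaches finitely many integers $k_1,\dots,k_r$ which generate the group $\Z$.

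A transversal crossing after a fixed number of smooth iterates survives small perturbations of the curve and of the map. The unstable curves of length $\delta_0$ form a precompact family modulo translations. So for small $|B|$, every such curve still reaches some integer, and $W^u_k$ reaches $k+k_i$ for all $k$ and $i$. By (B2), every good curve reaches some integer. Any two integers can be made equal by adding sums of the $k_i$ to both. Thus any two good curves reach a common integer, and $f$ is constant. \qed

\subsection{Proof of Theorem \ref{thm:cou}}

{\bf (H1).} Ergodicity of $T$ and exponential convergence follow from (A2). By \eqref{eq:cov}, $\sigma_i$ is a positive multiple of the asymptotic variance of $\xi^i$. If it vanished, the integral of $\xi^i$ over every closed orbit in $\Omega_0$ would vanish \cite{Ra}. But the closed surface of Section \ref{sec:anosov} has a closed geodesic in each non-trivial free homotopy class, and so it has one with non-zero displacement in direction $i$. This orbit persists for small $|B|$.

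{\bf (H2).} For a phase point $\alpha$, let $W_\alpha$ be the strong unstable arc of length $2$ centred at $\alpha$. Let $p_\alpha$ be the conditional density of $\mu$ on the leaf, normalized by $p_\alpha(\alpha)=1$. Let $\nu_\alpha$ be the probability measure on $W_\alpha$ with density proportional to $p_\alpha$, and put $d\lambda(\alpha)=\frac12\big(\int_{W_\alpha}p_\alpha\big)d\mu(\alpha)$. Fubini's theorem on the leaves gives $\mu=\int\nu_\alpha\,d\lambda$. The construction commutes with the reflections in the walls, so it descends to the strip. Part (a) follows from (A1). Part (b) follows from (A3), because an observable of order $k$ has $C^1$ norm at most $C^{k+1}$.

{\bf (H3).} By Lemma \ref{lem:hopf}, a bounded flow invariant function on the cylinder is essentially constant along stable leaves, unstable leaves and orbits. By absolute continuity and the local product structure, it is locally constant. The phase space is connected, so it is constant. \qed

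\subsection{Proof of Theorem \ref{thm:hall}}

In constant negative curvature, the orbits in a weak field are equidistant curves of geodesics \cite{Ar}. The crystal \eqref{eq:theta} is chosen so that this remains true to first order in $B$, although its curvature is not constant.

Let $X^\perp=[\partial_\theta,X]$. Its flow $\eta_\eps$ moves a unit vector sideways by parallel transport, and it preserves $\mu$. We have $X^\perp q=J\xi$ and the structure equation $[X,X^\perp]=\cK\partial_\theta$. Since $\Delta G=2\pi$, \eqref{eq:curv} gives $\cK=-\pi e^{-G}$. The generator of the bulk flow is therefore
\[
X_B=X+Be^{-G}\partial_\theta=X+\eps[X^\perp,X],\qquad\eps=B/\pi.
\]
By Taylor's formula,
\[
\tilde X:=(\eta_\eps)_*X_B=X_B-\eps[X^\perp,X_B]+O(\eps^2)=X+\eps^2R_\eps,
\]
where $R_\eps$ is a smooth family of smooth $\mu$-preserving vector fields on $\Omega_0$. Under this conjugacy the position becomes
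\[
q\circ\eta_{-\eps}=q+k,\qquad k=-\eps J\xi+O(\eps^2)\ \text{ in }C^1(\Omega_0).
\]
Both $\tilde X(q+k)$ and $\tilde Xk$ have mean zero. Hence so do $\tilde Xq$ and $R_\eps q$.

Write $a\wedge a'=a^1a'^2-a^2a'^1$. For a $\mu$-preserving vector field $X'$ near $X$ such that $X'q$ has mean zero, and a position function $p$ with $p-q$ smooth and periodic, define
\[
\mathfrak a(X',p)=\lim_{S\to\infty}\frac1S\int_{\Omega_0}\int_0^S(p(s)-p(0))\wedge dp(s)\,d\mu,
\]
where $p(s)$ is taken along the flow of $X'$. By (A2) the limit exists. It is the difference of the two off-diagonal Green--Kubo integrals of $X'p$. Thus \eqref{eq:GKs} and the conjugacy give
\begin{equation}\label{eq:area1}
2\sigma_H=\mathfrak a(X_B,q)=\mathfrak a(\tilde X,q+k).
\end{equation}
Expand the product and integrate the term $(q-q(0))\wedge dk$ by parts. The boundary terms are $O(1+|q(S)-q(0)|)$, which is $o(S)$ in the mean. We obtain
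\begin{equation}\label{eq:area2}
\mathfrak a(\tilde X,q+k)=\mathfrak a(\tilde X,q)+2\int k\wedge\tilde Xq\,d\mu+\int k\wedge\tilde Xk\,d\mu.
\end{equation}
The last term is $O(\eps^2)$. Since $\xi\wedge J\xi=|\xi|^2=e^{-G}$, the middle term is
\[
2\eps\int_{\Omega_0}e^{-G}d\mu+O(\eps^2)=2\eps\,m(\Omega_0)+O(\eps^2)=2\eps+O(\eps^2).
\]
By (A4), the function $(\delta,\eps)\mapsto\mathfrak a(X+\delta R_\eps,q)$ is $C^1$ near the origin. It vanishes for $\delta=0$, because the geodesic flow is reversible. Taking $\delta=\eps^2$ gives $\mathfrak a(\tilde X,q)=O(\eps^2)$.

Now \eqref{eq:area1} and \eqref{eq:area2} give $\sigma_H=\eps+O(\eps^2)=B/\pi+O(B^2)$. The remaining assertions follow from Theorems \ref{thm:cou}, \ref{thm:ip} and \ref{thm:bar}. \qed

\end{document}
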